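\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathcal{C}}
\newcommand{\FM}{\mathcal{FM}}
\newcommand{\FRP}{\mathrm{FRP}}
\newcommand{\WRP}{\mathrm{WRP}}
\newcommand{\RPi}{\mathrm{RP}_{\mathrm{internal}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Determinacy of Filtration Games over Arbitrary Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox derived from the reflection principle $\RPi$ that the $\C$-Filtration Game of length $\omega_1$ is determined, provided that the ring has size at most $\aleph_1$ and $\C$ is quotient-hereditary. For the Projective Filtration Game, the second condition says that the ring is hereditary. We prove that under Martin's Maximum the Projective and Free Filtration Games are determined over \textbf{every} ring, and we remove the size restriction from Cox's theorem. For countable rings, and for hereditary rings of any size, the Projective and Free games are already determined under the \textbf{Fodor-type Reflection Principle} (FRP); under CH this determinacy is equivalent to FRP. In ZFC, FRP is equivalent to $\aleph_2$-club-compactness of the $\sigma$-closed potentially projective modules over all rings. Finally, we construct in ZFC an undetermined $\C$-Filtration Game over a countable ring, so some hypothesis on $\C$ is necessary.
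\end{abstract}

\maketitle

\section{Introduction}

Open games of length $\omega_1$ need not be determined, but stationary reflection can restore determinacy for games that come from algebra. Mekler-Shelah-V\"a\"an\"anen~\cite{MSV} showed this for the Ehrenfeucht-Fra\"iss\'e game between a group and a free abelian group. Cox~\cite{Cox} extended their result by means of the following game. Let $\C$ be a collection of countably presented $R$-modules. A module is \textbf{$\C$-filtered} if it is the union of a continuous well-ordered chain of submodules that starts at $0$ and whose successive factors are isomorphic to members of $\C$. In round $i<\omega_1$ of the \textbf{$\C$-Filtration Game} on a module $M$, Player 1 names a countable $X_i\subseteq M$. Player 2 must answer with a countably generated submodule $Z_i$ that contains $X_i$ and $Z_{<i}:=\sum_{k<i}Z_k$, such that $Z_i/Z_{<i}$ is $\C$-filtered. She wins if she answers in all $\omega_1$ rounds. The \textbf{Projective} and \textbf{Free Filtration Games} are the cases where $\C$ consists of the countably generated projective modules, and of $R$ alone, respectively.

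The collection $\C$ is \textbf{quotient-hereditary} if submodules of $\C$-filtered modules are $\C$-filtered.\footnote{This is equivalent to \cite[Definition 4.9]{Cox}, since $U/(U\cap Z)$ embeds in $Z'/Z$ whenever $U,Z\subseteq Z'$.} The main theorem of \cite{Cox} uses $\RPi$, a stationary reflection principle of Fuchino-Usuba~\cite{FU} that follows from Martin's Maximum.

\begin{theorem}[Cox {\cite[Theorem 1.2]{Cox}}]\label{thm_Cox}
Under $\RPi$, if $|R|\le\aleph_1$ and $\C$ is quotient-hereditary, then the $\C$-Filtration Game is determined on every $R$-module.
\end{theorem}

For the Projective Filtration Game this covers only hereditary rings of size at most $\aleph_1$; it does not apply to $\mathbb{Z}[x]$, for instance. We improve Theorem \ref{thm_Cox} in two directions, and then show that the unrestricted statement is false.

First, we remove the restrictions on the ring. Let $\WRP_2$ denote simultaneous reflection for pairs of stationary sets of countable sets. This principle follows from Martin's Maximum, and Fleissner's Axiom R follows from $\RPi$. Definitions are in Section \ref{sec_Prelims}.

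\begin{theorem}\label{thm_AllRings}
Let $R$ be an arbitrary ring and $M$ an $R$-module.
\begin{enumerate}
\item\label{item_AllProj} If $\WRP_2$ holds, then the Projective and Free Filtration Games on $M$ are determined.
\item\label{item_AllQH} If either $\WRP_2$ or Axiom R holds, then the $\C$-Filtration Game on $M$ is determined for every quotient-hereditary $\C$.
\end{enumerate}
In particular, Martin's Maximum implies both conclusions.
\end{theorem}

Second, for a large class of rings we identify the reflection that is needed. It is the Fodor-type Reflection Principle ($\FRP$) of Fuchino-Juh\'asz-Soukup-Szentmikl\'ossy-Usuba~\cite{FJSSU}. This principle follows from Axiom R and is preserved by ccc forcing \cite{FJSSU}. It is therefore strictly weaker than $\RPi$, which implies $2^{\aleph_0}\le\aleph_2$ by a theorem of Todor\v{c}evi\'c (see \cite{Jech}).

Throughout, \textbf{potentially} means ``in some $\sigma$-closed forcing extension''. As in \cite{Cox}, a class of modules is \textbf{$\aleph_2$-club-compact} if it contains $M$ whenever it contains $\gen{W}$ for club many $W\in\wp_{\omega_2}(M)$. We consider rings with the property
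\begin{equation}\label{eq_P}
\text{every flat $R$-module has projective dimension at most $1$.}\tag{P}
\end{equation}
Equivalently, pure submodules of projective modules are projective. Hereditary rings of any size satisfy \eqref{eq_P}, and so do all countable rings (Jensen~\cite{Jensen}).

\begin{theorem}\label{thm_FRP}
The following are equivalent.
\begin{enumerate}
\item\label{item_FRP} $\FRP$.
\item\label{item_Compact} Over every ring, the class of potentially projective modules is $\aleph_2$-club-compact.
\item\label{item_Blind} In every Projective Filtration Game over a ring satisfying \eqref{eq_P}, either Player 2 has a winning strategy, or Player 1 wins with a sequence of moves fixed in advance.
\item\label{item_Limits} Over every ring satisfying \eqref{eq_P}, the potentially projective modules are closed under $<\aleph_2$-directed limits, and they are exactly the $<\aleph_2$-directed limits of projective modules.
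\item\label{item_Groups} Every $\aleph_2$-free abelian group is potentially free.
\end{enumerate}
\end{theorem}

Cox obtained \eqref{item_Compact} for rings of size at most $\aleph_1$, and the closure property in \eqref{item_Limits} for hereditary rings of that size, from $\RPi$ \cite[Corollary 5.3 and Theorem 1.3]{Cox}. For compactness of projectivity itself, at large cardinals, see Calderoni-Yanowitz~\cite{CY}. For ordinary determinacy in place of \eqref{item_Blind}, our converse needs a side hypothesis.

\begin{theorem}\label{thm_Exact}
$\FRP$ implies that the Projective and Free Filtration Games are determined over every ring satisfying \eqref{eq_P}. Conversely, suppose that either CH or $\FRP(\aleph_2)$ holds. If the Free Filtration Game is determined on every abelian group, then $\FRP$ holds.
\end{theorem}

By \cite[Corollary 4.17]{Cox}, $\FRP$ thus implies determinacy of the Ehrenfeucht-Fra\"iss\'e game of length $\omega_1$ between any abelian group and any free abelian group.

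In view of Theorem \ref{thm_AllRings}, one might hope that Martin's Maximum makes every Filtration Game determined. No consistent axiom does so.

\begin{theorem}[ZFC]\label{thm_ZFC}
There are a countable hereditary ring $R$, a collection $\C$ of countably presented $R$-modules, and an $R$-module on which the $\C$-Filtration Game is not determined.
\end{theorem}

The proofs owe several ideas to earlier work. For groups of size $\aleph_2$, item \eqref{item_Groups} was derived in \cite[Lemma 6]{MSV} from a forerunner of $\FRP(\aleph_2)$, and the regular case of our Theorem \ref{thm_Compact} extends that argument. The induction on cardinality is modeled on Fuchino-Rinot~\cite{FR}, who proved that $\FRP$ is equivalent to a compactness theorem for openly generated Boolean algebras. That a failure of $\FRP$ yields an almost free ladder system is due to Fuchino-Sakai-Soukup-Usuba~\cite{FSSU}; we prove the version we need. The device of splitting a stationary set into $\aleph_2$ pieces to obtain an undetermined game comes from \cite{MSV}. Our replacement for heredity is the theory of flat Mittag-Leffler modules, in particular their description by finitely generated pp-types, to which Fodor's Lemma can be applied.

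Section \ref{sec_Prelims} collects background. Section \ref{sec_Stat} proves the compactness theorem. Section \ref{sec_Det} proves Theorem \ref{thm_AllRings} and the consequences of $\FRP$. Section \ref{sec_Undet} proves the converses and Theorem \ref{thm_ZFC}. Section \ref{sec_Conclusion} states what is left open.

\section{Preliminaries}\label{sec_Prelims}

Rings have a unit, modules are left modules, and $\gen{X}$ is the submodule generated by $X$. By ``$\kappa$-generated'' we mean generated by at most $\kappa$ elements. We use Jech~\cite{Jech} for set theory and Lam~\cite{Lam} for module theory.

\subsection{Stationary sets and reflection}

We write $\wp_\mu(X)$ for the set of subsets of $X$ of size less than $\mu$. \textbf{Almost all} countable $Y\subseteq X$ means all $Y$ in some club of $\wp_{\omega_1}(X)$. A set $S\subseteq\wp_{\omega_1}(X)$ \textbf{reflects} to $W\subseteq X$ if $S\cap\wp_{\omega_1}(W)$ is stationary in $\wp_{\omega_1}(W)$.

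A \textbf{model} is an elementary submodel $N$ of a sufficiently large $H_\theta$ that has the ring and the ambient module as elements. Models may have any size. For a module $A\in N$ put
\[
A[N]:=\gen{A\cap N}.
\]
If $X\in N$ generates $A$, then $A[N]=\gen{X\cap N}$. Consequently, whether $\gen{Y}$ has a given property for almost all countable $Y\subseteq X$ does not depend on the generating set $X$ of $A$.

\begin{definition}
\begin{enumerate}
\item $\WRP_2$ states that for uncountable $X$, any two stationary subsets of $\wp_{\omega_1}(X)$ reflect to a common $W\in[X]^{\aleph_1}$.
\item \textbf{Axiom R} \cite{Fleissner} states that if $X$ is uncountable and $T\subseteq[X]^{\aleph_1}$ is cofinal and closed under unions of increasing $\omega_1$-chains, then every stationary subset of $\wp_{\omega_1}(X)$ reflects to a member of $T$.
\item For regular $\kappa\ge\aleph_2$, $\FRP(\kappa)$ states the following. Let $S\subseteq\kappa\cap\cof(\omega)$ be stationary, and let $g(\delta)$ be a countable subset of $\delta$ for each $\delta\in S$. Then there is a continuous increasing sequence $(I_\xi)_{\xi<\omega_1}$ of countable subsets of $\kappa$, with strictly increasing suprema $\delta_\xi$, such that $\delta_\xi\in S$ and $g(\delta_\xi)\subseteq I_\xi$ for stationarily many $\xi$. $\FRP$ states that $\FRP(\kappa)$ holds for all regular $\kappa\ge\aleph_2$.\footnote{This is one of the standard equivalent formulations; see \cite{FJSSU}.}
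\end{enumerate}
\end{definition}

For the implication from $\RPi$ to Axiom R, see \cite{FU} and \cite[Section 6]{Cox}. It is well known that Martin's Maximum implies $\WRP_2$, and we recall why. Let $S_0,S_1\subseteq\wp_{\omega_1}(X)$ be stationary. Saturation of the nonstationary ideal gives stationary $A_0,A_1\subseteq\omega_1$ such that, for each stationary $B\subseteq A_j$, stationarily many countable $N\prec H_\theta$ satisfy $N\cap\omega_1\in B$ and $N\cap X\in S_j$. After shrinking, $A_0$ and $A_1$ are disjoint. The set of $N\ni X$ such that $N\cap\omega_1\in A_j$ implies $N\cap X\in S_j$, for $j=0,1$, is then projective stationary. By Feng-Jech~\cite{FJ} it contains a continuous $\in$-chain $(N_\xi)_{\xi<\omega_1}$, and both sets reflect to $X\cap\bigcup_\xi N_\xi$.

\subsection{Filtration Games}

In \cite{Cox} Player 2 plays generating sets rather than submodules, which makes no difference. The union of her moves in any partial or complete run is $\C$-filtered. In the Projective Filtration Game it is projective, and in the Free Filtration Game it is free. We need the following results, which hold over all rings.

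\begin{fact}[\cite{Cox}, Lemmas 3.1, 4.4, 4.8 and Corollary 3.7]\label{fact_Cox}
\
\begin{enumerate}[label=(\alph*)]
\item\label{item_P2} Player 2 has a winning strategy in the $\C$-Filtration Game on $M$ if and only if $M$ is potentially $\C$-filtered. For the Projective and Free games, this means potentially projective and potentially free.
\item\label{item_Hill} If $M$ is $\C$-filtered, then there is a club $D\subseteq\wp_{\omega_1}(M)$ such that $\gen{Y'}/\gen{Y}$ is $\C$-filtered for all $Y\subseteq Y'$ in $D$.
\item\label{item_LS} If Player 1 has a winning strategy on $M$, then he has one on a submodule of size at most $|R|+2^{\aleph_0}$.
\end{enumerate}
\end{fact}

Letting Player 1 list a generating set against a winning strategy for Player 2, we obtain:

\begin{corollary}\label{cor_Cover}
Every $\aleph_1$-generated submodule of a potentially projective module is contained in an $\aleph_1$-generated projective submodule. In particular, $\aleph_1$-generated potentially projective modules are projective.
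\end{corollary}

\subsection{Flat Mittag-Leffler modules}

A \textbf{pp-formula} is an existentially quantified finite system of homogeneous linear equations over $R$. The \textbf{pp-type} of a finite tuple in a module is the set of pp-formulas it satisfies. The type is \textbf{finitely generated} if one of its formulas implies all the others, in all modules. Homomorphisms preserve pp-formulas, and pure embeddings preserve pp-types exactly. For $A\subseteq M$ and a tuple $\bar a$ from $M$, let $\tp_M(\bar a/A)$ be the pp-type of the image of $\bar a$ in $M/A$. This type increases with $A$, and $\tp_M(\bar a/\gen{X})$ is the union of the types $\tp_M(\bar a/\gen{y})$ for finite $y\subseteq X$.

A module is \textbf{Mittag-Leffler} exactly when all its finite tuples have finitely generated pp-types; see Rothmaler~\cite{Roth}. Let $\FM$ be the class of flat Mittag-Leffler modules.

\begin{fact}[Raynaud-Gruson~\cite{RG}; see also \cite{HT}, \cite{Roth}]\label{fact_ML}
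The class $\FM$ contains the projective modules. It is closed under pure submodules, extensions, and unions of directed systems of pure submodules. Its countably generated members are projective. Every countable subset of a member of $\FM$ lies in a countably generated pure submodule.
\end{fact}

It follows that $M[N]$ is pure in $M$ whenever $M\in\FM$ and $N$ is a model, since $M[N]$ is the directed union of the countably generated pure submodules that belong to $N$.

We use the following standard facts freely. A submodule with flat quotient is pure, and the quotient of a flat module by a pure submodule is flat. If $Z\subseteq B$ and $B$ is pure in $M$, then $B/Z$ is pure in $M/Z$. If a composite $gf$ is a pure embedding, then so is $f$. A finitely generated pure submodule of a projective module is a direct summand. Finally, by Kaplansky's Theorem a projective module is a direct sum of countably generated modules, so almost all of its countable subsets generate direct summands.

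\section{Stationary sets and potentially projective modules}\label{sec_Stat}

In this section the ring is arbitrary.

\begin{definition}
A submodule $A\subseteq M$ is \textbf{good in $M$} if $M/A\in\FM$.
\end{definition}

Good submodules are pure. By Fact \ref{fact_ML} goodness is transitive, and
\begin{equation}\label{eq_Down}
\text{if $Z\subseteq B$, $Z$ is good in $M$, and $B$ is pure in $M$, then $Z$ is good in $B$.}
\end{equation}
If $B$ in \eqref{eq_Down} is countably generated, then $B/Z$ is projective.

\subsection{Good submodules}

\begin{lemma}\label{lem_Fodor}
Let $X\subseteq M$.
\begin{enumerate}
\item If $\tp_M(\bar a/\gen{Y})$ is finitely generated for stationarily many countable $Y\subseteq X$, then $\tp_M(\bar a/\gen{X})$ is finitely generated.
\item If $\gen{Y}$ is good in $M$ for stationarily many countable $Y\subseteq X$, then $\gen{X}$ is good in $M$.
\end{enumerate}
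\end{lemma}
\begin{proof}
For each $Y$ as in (1), a generator of $\tp_M(\bar a/\gen{Y})$ belongs to $\tp_M(\bar a/\gen{y})$ for some finite $y\subseteq Y$, and then the two types are equal. By Fodor's Lemma one $y$ works for stationarily many, hence cofinally many, $Y$. So $\tp_M(\bar a/\gen{X})$ equals the finitely generated type $\tp_M(\bar a/\gen{y})$.

In (2), $M/\gen{X}$ is a direct limit of flat modules, and it is Mittag-Leffler by (1).
\end{proof}

\begin{lemma}\label{lem_Char}
A module $M$ is potentially projective if and only if $M\in\FM$ and $\gen{Y}$ is good in $M$ for almost all countable $Y\subseteq M$. In that case $M[N]$ is good in $M$ for every model $N$, of any size.
\end{lemma}
\begin{proof}
Suppose the condition holds. Player 2 plays the submodules generated by an increasing sequence from the given club. Then every $Z_{<i}$ and every $Z_i$ is good in $M$, so her moves are legal by \eqref{eq_Down}. By Fact \ref{fact_Cox}\ref{item_P2}, $M$ is potentially projective.

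For the converse, note that membership in $\FM$ is absolute for forcing extensions. Indeed, flatness is given by the equational criterion, and both satisfaction of pp-formulas and implication between them are absolute. In a $\sigma$-closed extension where $M$ is projective, $M\in\FM$ and almost all $\gen{Y}$ are good. Since $\sigma$-closed forcing preserves stationary subsets of $\wp_{\omega_1}(M)$, the same is true in the ground model.

Finally, $N$ contains a function $F:[M]^{<\omega}\to\wp_{\omega_1}(M)$ such that every countable set closed under $F$ generates a good submodule. The set $M\cap N$ is closed under $F$, so Lemma \ref{lem_Fodor} applies to it.
\end{proof}

The next lemma takes over the role that heredity plays in \cite{Cox}.

\begin{lemma}\label{lem_Pure}
Let $M\in\FM$ and let $N$ be a model.
\begin{enumerate}
\item If $A\in N$ is good in $M$, then the natural map $A/A[N]\to M/M[N]$ is a pure embedding.
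\item Suppose $A$ is the union of a chain of submodules, each of which belongs to $N$, is good in $M$, and is potentially projective. Then $(A+M[N])/M[N]\in\FM$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $y\subseteq M\cap N$ be finite. By Fact \ref{fact_ML} there is a submodule $B\supseteq A+\gen{y}$ with $B/A$ projective, and hence a projection $p:B\to A$. We may take $B,p\in N$. If $x\in A\cap\gen{y}$, then $x=p(x)\in\gen{p[y]}\subseteq A[N]$. So $A\cap M[N]=A[N]$, and the map is injective. Its cokernel is the quotient of $M/A$ by the pure submodule $(M/A)[N]$. The cokernel is therefore flat, and the embedding is pure.

(2) By (1) and Lemma \ref{lem_Char}, this module is the union of a chain of pure submodules from $\FM$.
\end{proof}

For abelian groups, the next statement goes back to Hill's freeness criterion \cite{Hill}; compare \cite[Proposition 5]{MSV}.

\begin{corollary}\label{cor_Chain}
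Suppose $M\in\FM$ is the union of a continuous increasing chain $(A_\alpha)_{\alpha<\mu}$ of good, potentially projective submodules, where $\mu$ is a limit ordinal. Then $M$ is potentially projective.
\end{corollary}
\begin{proof}
Put $A_\mu=M$. Let $N$ be a countable model containing the chain, and let $\delta=\sup(N\cap\mu)$. Then $M[N]\subseteq A_\delta=\bigcup_{\alpha\in N\cap\mu}A_\alpha$. By Lemma \ref{lem_Pure}(2), $M[N]$ is good in $A_\delta$, which is good in $M$. Now apply Lemma \ref{lem_Char}.
\end{proof}

\subsection{$\aleph_2$-compactness from FRP}

\begin{theorem}\label{thm_Compact}
Let $\lambda\ge\aleph_1$, and assume $\FRP(\kappa)$ for all regular $\kappa$ with $\aleph_2\le\kappa\le\lambda$. Let $M$ be a $\lambda$-generated module such that $\gen{W}$ is projective for all $W$ in a club $D\subseteq\wp_{\omega_2}(M)$. Then $M$ is potentially projective.
\end{theorem}
\begin{proof}
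As a directed union of projective modules, $M$ is flat. If the pp-type of some $\bar a$ in $M$ were not finitely generated, we could choose $W_0\subseteq W_1\subseteq\cdots$ in $D$ so that the pp-types of $\bar a$ in the modules $\gen{W_n}$ strictly increase. Its type in the projective module $\gen{\bigcup_nW_n}$ would then not be finitely generated. So $M\in\FM$.

Choose a monotone $F:[M]^{<\omega}\to D$ such that $F(y)$ includes $y$ and a generating set for a pure submodule of $M$ containing $y$. Call $X\subseteq M$ \textbf{closed} if $F(y)\subseteq X$ for all finite $y\subseteq X$. Closed sets generate pure submodules. Taking the closure of an uncountable set does not change its size. A closed set of size at most $\aleph_1$ is a directed union of at most $\aleph_1$ members of $D$, so it belongs to $D$.

It suffices to prove, by induction on $\kappa=|X|\le\lambda$, that $P:=\gen{X}$ is potentially projective for each closed $X$. We may assume $\kappa\ge\aleph_2$. Note that $P\in\FM$. Hence if a pure submodule $A$ is not good in $P$, then some $\tp_P(\bar a/A)$ is not finitely generated.

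\medskip
\noindent\textbf{Case 1: $\kappa$ is singular.} Let $\aleph_1\le\nu<\kappa$. We claim that each subset of $X$ of size $\nu$ lies in a closed subset of $X$ of size $\nu$ that generates a good submodule of $P$.

Otherwise, we can build a continuous increasing chain $(X_\alpha)_{\alpha<\nu^+}$ of closed subsets of $X$ of size $\nu$, with tuples $\bar a_\alpha$ from $\gen{X_{\alpha+1}}$ such that $\tp_P(\bar a_\alpha/\gen{X_\alpha})$ is not finitely generated. Since $\nu^+<\kappa$, the module $B=\gen{\bigcup_\alpha X_\alpha}$ is potentially projective. Take a model $N$ containing the chain with $|N|=\nu\subseteq N$, and let $\alpha=N\cap\nu^+$. By Lemma \ref{lem_Char}, $\gen{X_\alpha}=B[N]$ is good in $B$. As $B$ is pure in $P$, this contradicts the choice of $\bar a_\alpha$ and proves the claim.

Let $\mu=\cf(\kappa)$. By the claim and the induction hypothesis, $P$ is the union of an increasing chain $(B_\beta)_{\beta<\mu}$ of good, potentially projective submodules. This chain need not be continuous, so we replace it. Take a continuous increasing chain $(N_\alpha)_{\alpha<\mu}$ of models of size less than $\kappa$ that covers $X$, with
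\[
\omega_1\cup\{F,X\}\cup\{B_\beta:\beta<\mu\}\subseteq N_0.
\]
Each $X\cap N_\alpha$ is closed, so $P[N_\alpha]$ is potentially projective by induction. Each $P[N_\alpha]$ is good in $P$, by Lemma \ref{lem_Pure}(2) applied to the chain of the $B_\beta$. By Corollary \ref{cor_Chain}, $P$ is potentially projective.

\medskip
\noindent\textbf{Case 2: $\kappa$ is regular.} Write $X=\{x_i:i<\kappa\}$, $X_\alpha=\{x_i:i<\alpha\}$, and $A_\alpha=\gen{X_\alpha}$. Let $E$ be the club of $\alpha<\kappa$ for which $X_\alpha$ is closed. For $\alpha\in E$, the module $A_\alpha$ is pure and potentially projective. By Corollary \ref{cor_Chain}, it is enough to show that
\[
S_0=\{\alpha\in E: A_\alpha\text{ is not good in }P\}
\]
is nonstationary. Suppose it is stationary.

For $\alpha\in S_0$ choose $\bar a_\alpha$ such that $\tp_P(\bar a_\alpha/A_\alpha)$ is not finitely generated. By Lemmas \ref{lem_Fodor} and \ref{lem_Char} there is a countable $g(\alpha)\subseteq\alpha$ such that $C_\alpha:=\gen{x_i:i\in g(\alpha)}$ is good in $A_\alpha$ and $\tp_P(\bar a_\alpha/C_\alpha)$ is not finitely generated. We claim:
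\begin{equation}\label{eq_Interval}
\begin{gathered}
\text{if $W$ is pure in $P$, $\bar a_\alpha$ lies in $W$, and $C_\alpha\subseteq B\subseteq A_\alpha\cap W$,}\\
\text{then $B$ is not good in $W$.}
\end{gathered}
\end{equation}
Indeed, if $B$ is good in $W$, then it is pure in $P$ and hence in $A_\alpha$. By \eqref{eq_Down}, $C_\alpha$ is good in $B$, and so in $W$. But then $\tp_P(\bar a_\alpha/C_\alpha)=\tp_W(\bar a_\alpha/C_\alpha)$ is finitely generated.

Next, $S_0\cap\cof(\omega)$ is stationary. If not, then $g(\alpha)$ is bounded in $\alpha$ for stationarily many $\alpha\in S_0$, and Fodor's Lemma gives a $\beta$ with $g(\alpha)\subseteq\beta$ for unboundedly many $\alpha\in S_0$. Then \eqref{eq_Interval} with $W=P$ gives $E\setminus\beta\subseteq S_0$, a contradiction.

Let $E'$ be the club of $\gamma\in E$ such that $\bar a_\alpha$ lies in $A_\gamma$ for all $\alpha\in S_0\cap\gamma$. Apply $\FRP(\kappa)$ to $S=S_0\cap E'\cap\cof(\omega)$ and $g$. We obtain sets $I_\xi$ with suprema $\delta_\xi$, and a stationary $T\subseteq\omega_1$ such that $\delta_\xi\in S$ and $g(\delta_\xi)\subseteq I_\xi$ for $\xi\in T$. The ordinal $\gamma=\sup_\xi\delta_\xi$ belongs to $E'$. So some closed subset of $X_\gamma$ of size $\aleph_1$ generates a module $W$ that contains $x_i$ for all $i\in\bigcup_\xi I_\xi$, and $\bar a_{\delta_\xi}$ for all $\xi\in T$.

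This $W$ is pure and projective. Write it as the union of a continuous increasing chain $(W_\xi)_{\xi<\omega_1}$ of countably generated direct summands. Each $W_\xi$ lies in some $A_{\delta_\eta}$, and each $\{x_i:i\in I_\xi\}$ lies in some $W_\eta$. Hence for club many $\xi$,
\[
\{x_i:i\in I_\xi\}\subseteq W_\xi\subseteq A_{\delta_\xi}.
\]
For such a $\xi\in T$, the good submodule $W_\xi$ of $W$ contradicts \eqref{eq_Interval} with $\alpha=\delta_\xi$.
\end{proof}

\section{Determinacy of Filtration Games}\label{sec_Det}

\subsection{Winning strategies}

The three lemmas of this subsection are theorems of ZFC, valid over any ring.

\begin{lemma}\label{lem_Punish}
If $Z_{<i}$ is not good in $M$ at some position of the Projective Filtration Game, then Player 1 can force a win from that position. In particular, he has a winning strategy if $M\notin\FM$.
\end{lemma}
\begin{proof}
Passing to $M/Z_{<i}$, we may assume $i=0$. If $M$ is not flat, some linear relation in $M$ violates the equational criterion for flatness. It does so in every submodule containing the elements involved, so Player 1 wins by playing these elements.

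Otherwise he plays a tuple $\bar a$ whose pp-type in $M$ is not finitely generated. Its type in each answer $Z_n$ is finitely generated, hence strictly smaller. In the next round he plays witnesses for a missing formula. If Player 2 answered in all finite rounds, the type of $\bar a$ in the projective module $Z_{<\omega}$ would not be finitely generated.
\end{proof}

Say that Player 1 \textbf{follows models} if he builds a continuous increasing chain of countable models $N_i$, with $i,Z_i\in N_{i+1}$, and plays $M\cap N_i$ in round $i$. Then $Z_{<i}=M[N_i]$ at every limit ordinal $i$ that the game reaches.

A nonprojective submodule can lie inside a projective one, so listing its generators need not win for Player 1. If the submodule is good, however, he can win by following models.

\begin{lemma}\label{lem_GoodWin}
If $M\in\FM$ has a good, $\aleph_1$-generated submodule $W$ that is not projective, then Player 1 has a winning strategy in the Projective Filtration Game on $M$.
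\end{lemma}
\begin{proof}
He follows models with $W\in N_0$, and switches to the strategy of Lemma \ref{lem_Punish} if some $Z_{<i}$ is not good. Suppose Player 2 lasts $\omega_1$ rounds. Then $M[N_i]$ is good in $M$ for every limit $i$. By Lemma \ref{lem_Pure}(1), $W[N_i]$ is good in $W$ for every limit $i$. These countably generated submodules form a continuous chain, and its union is $W$ because $\omega_1\subseteq\bigcup_iN_i$. Since $W\in\FM$, \eqref{eq_Down} shows that the first term and the successive factors of this chain are projective. So $W$ is projective, a contradiction.
\end{proof}

The Free Filtration Game needs its own argument.\footnote{This is so even over hereditary rings: $\{R\}$ is not quotient-hereditary when $R$ is a Dedekind domain with a nonprincipal ideal.}

\begin{lemma}\label{lem_Free}
If the Projective Filtration Game on $M$ is determined, then so is the Free Filtration Game on $M$.
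\end{lemma}
\begin{proof}
A winning strategy for Player 1 in the first game also wins the second. So assume $M$ is potentially projective. If $M$ is countably generated, then Player 2 wins when $M$ is free, and otherwise Player 1 wins by playing a generating set. Assume $M$ is not countably generated.

Call a countably generated submodule $Z$ \textbf{rich} if $R$ embeds purely in $M/Z$. If $Z\subseteq Z'$ and $Z'$ is rich, then $Z$ is rich, since the embedding lifts to $M/Z$.

Suppose some $Z$ is not rich. Player 1 follows models with $Z\in N_0$. If Player 2 lasted $\omega\cdot2$ rounds, then $Z_{<\omega\cdot2}/Z_{<\omega}$ would be a nonzero, free, pure submodule of $M/Z_{<\omega}$. Then $Z_{<\omega}$, and hence $Z$, would be rich. So Player 1 wins.

Suppose instead that every countably generated submodule is rich. We claim that $M[N]/Z$ is free whenever $N$ is a countable model and $Z\in N$ is countably generated and good. Using the club from Lemma \ref{lem_Char}, choose in $N$ a sequence $Z=Z^0\subseteq Z^1\subseteq\cdots$ of countably generated good submodules with good union $Z^\omega$, such that each $Z^{n+1}/Z^n$ contains a pure copy of $R$. These factors are projective, so the copies of $R$ are direct summands. The module $M[N]/Z^\omega$ is also projective. Thus $M[N]/Z\simeq R^{(\omega)}\oplus Q$ for a countably generated projective $Q$, and this is free by Eilenberg's trick.

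Player 2 now answers in round $i$ with $M[N_i]$, where the countable models $N_i$ increase and $X_i,Z_{<i}\in N_i$. Every $Z_{<i}$ is good by Lemma \ref{lem_Char}, so these answers are legal.
\end{proof}

\subsection{Proof of Theorem \ref{thm_AllRings}}

\begin{proof}[Proof of part \eqref{item_AllProj}]
By Lemmas \ref{lem_Free} and \ref{lem_Punish}, it suffices to treat the Projective Filtration Game on a module $M\in\FM$. Let
\[
\mathcal{G}=\{Y\in\wp_{\omega_1}(M):\gen{Y}\text{ is good in }M\}.
\]
If $\mathcal{G}$ contains a club, then Player 2 has a winning strategy by Lemma \ref{lem_Char}. If $\mathcal{G}$ is nonstationary, then Player 1 follows models for $\omega$ rounds and wins by Lemma \ref{lem_Punish}.

In the remaining case, $\WRP_2$ gives an $X\subseteq M$ of size $\aleph_1$ to which both $\mathcal{G}$ and its complement reflect. Let $W=\gen{X}$. Because $\mathcal{G}$ reflects, $W$ is good in $M$ by Lemma \ref{lem_Fodor}. If $W$ were projective, almost all countable subsets of $X$ would generate submodules that are good in $W$, and hence in $M$. Because the complement of $\mathcal{G}$ reflects, this is not so. Hence Player 1 has a winning strategy by Lemma \ref{lem_GoodWin}.
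\end{proof}

\begin{proof}[Proof of part \eqref{item_AllQH}]
If some $\aleph_1$-generated submodule is not $\C$-filtered, then Player 1 wins by listing its generators, since $\C$ is quotient-hereditary. Assume that all such submodules are $\C$-filtered.

Say that $Z$ is \textbf{$\C$-good in $A$} if all countably generated submodules of $A/Z$ are $\C$-filtered. Fact \ref{fact_Cox}\ref{item_Hill} and heredity give:
\begin{equation}\label{eq_Local}
\begin{gathered}
\text{if $X\subseteq M$ and $|X|\le\aleph_1$, then $\gen{Y}$ is $\C$-good in $\gen{X}$}\\
\text{for almost all countable $Y\subseteq X$.}
\end{gathered}
\end{equation}
Let $\mathcal{G}$ be the set of countable $Y$ such that $\gen{Y}$ is $\C$-good in $M$. Note that $\emptyset\in\mathcal{G}$. It suffices to show that $\mathcal{G}$ contains a club, since Player 2 then wins by playing in that club.

First, $\mathcal{G}$ is cofinal. Otherwise we could build a continuous increasing chain $(Y_\xi)_{\xi<\omega_1}$ of countable sets with no $\gen{Y_{\xi+1}}/\gen{Y_\xi}$ being $\C$-filtered. Its union would contradict \eqref{eq_Local}.

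Call $X\in\wp_{\omega_2}(M)$ \textbf{covered} if $\mathcal{G}\cap\wp_{\omega_1}(X)$ is cofinal in $\wp_{\omega_1}(X)$. We claim that almost all countable subsets of a covered $X$ belong to $\mathcal{G}$. Let $Y$ be as in \eqref{eq_Local}, and take $Y'\in\mathcal{G}$ with $Y\subseteq Y'\subseteq X$. For countable $U\subseteq M$, the module $\gen{Y'\cup U}/\gen{Y}$ is $\C$-filtered, because $\gen{Y'}/\gen{Y}$ and $\gen{Y'\cup U}/\gen{Y'}$ are. So is its submodule $\gen{Y\cup U}/\gen{Y}$. This proves the claim.

If $|M|\le\aleph_1$, then $M$ is covered and we are done. Otherwise, a closure argument of length $\omega_1$ shows that any subset of size $\aleph_1$ lies in a covered set, which can be taken closed under any given $F:[M]^{<\omega}\to M$. By the claim, $\mathcal{G}$ is stationary. Also, covered sets are closed under unions of increasing $\omega_1$-chains.

Suppose the complement of $\mathcal{G}$ is stationary. Under Axiom R it reflects to a covered set. Under $\WRP_2$ it reflects to a set to which $\mathcal{G}$ also reflects, and such a set is covered. Either way we contradict the claim.
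\end{proof}

\subsection{Consequences of FRP}\label{subsec_FRP}

We prove that \eqref{item_FRP} implies \eqref{item_Compact}, \eqref{item_Blind} and \eqref{item_Limits} in Theorem \ref{thm_FRP}. The last of these needs a lemma.

\begin{lemma}\label{lem_Limit}
Over a ring satisfying \eqref{eq_P}, $\FM$ is closed under $<\aleph_1$-directed limits.
\end{lemma}
\begin{proof}
Such a limit $M$ is flat. The pp-type of a tuple in $M$ is a $<\aleph_1$-directed union of finitely generated types, so any countably many of its formulas follow from a single one of its formulas.

By \eqref{eq_P} and Eilenberg's trick, $M=F/K$ with $F$ and $K$ both free. Here $K$ is pure in $F$. Fix a basis of $K$. For a finite subset $J$ of the basis, $\gen{J}$ is a direct summand of $F$, so every $\tp_F(\bar a/\gen{J})$ is finitely generated.

Suppose $\tp_F(\bar a/K)$ is not finitely generated. Choose finite subsets $J_0\subseteq J_1\subseteq\cdots$ of the basis such that the types $\tp_F(\bar a/\gen{J_n})$ strictly increase, and let $\varphi_n$ generate the $n$th type. By the first paragraph, there is a finite $J$ such that $\tp_F(\bar a/\gen{J})$ contains every $\varphi_n$.

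Fix $n$. As $\gen{J_n}$ and $\gen{J}$ are summands, we can write $\bar a=\bar u+\bar k=\bar u'+\bar k'$, where $\bar u,\bar u'$ satisfy $\varphi_n$ in $F$, and $\bar k,\bar k'$ come from $\gen{J_n},\gen{J}$ respectively. Then $\bar k-\bar k'$ satisfies $\varphi_n$ in $F$, hence in $K$. So does its projection to $\gen{J_n\setminus J}$, which is also the projection of $\bar k$. Therefore $\varphi_n\in\tp_F(\bar a/\gen{J_n\cap J})$. Since $J_n\cap J$ is eventually constant, this contradicts the choice of the $J_n$.
\end{proof}

Assume $\FRP$. Item \eqref{item_Compact} follows from Theorem \ref{thm_Compact} and Corollary \ref{cor_Cover}. If $M\in\FM$, then club many members of $\wp_{\omega_2}(M)$ generate pure submodules. Hence:
\begin{equation}\label{eq_PureTest}
\begin{gathered}
\text{if $M\in\FM$ and all its $\aleph_1$-generated pure submodules are projective,}\\
\text{then $M$ is potentially projective.}
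\end{gathered}
\end{equation}
Now let $R$ satisfy \eqref{eq_P}.

For \eqref{item_Limits}, let $M$ be a $<\aleph_2$-directed limit of potentially projective modules $M_i$. By Lemmas \ref{lem_Char} and \ref{lem_Limit}, $M\in\FM$. Let $W$ be an $\aleph_1$-generated pure submodule of $M$. It is a directed union of at most $\aleph_1$ countably generated projective modules, so it is $\aleph_1$-presented. Its inclusion in $M$ therefore factors through some $M_i$, and the map $W\to M_i$ is a pure embedding. By Corollary \ref{cor_Cover} the image lies in a projective submodule of $M_i$, so $W$ is projective by \eqref{eq_P}. By \eqref{eq_PureTest}, $M$ is potentially projective. Conversely, by Corollary \ref{cor_Cover} every potentially projective module is the $<\aleph_2$-directed union of its $\aleph_1$-generated projective submodules.

For \eqref{item_Blind}, suppose first that some subset of $M$ of size at most $\aleph_1$ lies in no $\aleph_1$-generated projective submodule. Then Player 1 wins by listing that subset. If there is no such subset, then $M$ is a $<\aleph_2$-directed union of projective modules, and Player 2 has a winning strategy by \eqref{item_Limits}.

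The first assertion of Theorem \ref{thm_Exact} follows from \eqref{item_Blind} and Lemma \ref{lem_Free}.

\section{Undetermined Filtration Games}\label{sec_Undet}

\subsection{Completing the proofs of Theorems \ref{thm_FRP} and \ref{thm_Exact}}

In Theorem \ref{thm_FRP}, each of \eqref{item_Compact} and \eqref{item_Limits} clearly implies \eqref{item_Groups}. So does \eqref{item_Blind}: in an $\aleph_2$-free group, a sequence of moves fixed in advance generates a free subgroup, inside which Player 2 survives. It remains to see what happens when $\FRP$ fails.

Let $\lambda$ be least such that $\FRP(\lambda)$ fails, as witnessed by $S$ and $g$. Enlarging the sets $g(\delta)$, we may assume that $g(\delta)$ is cofinal in $\delta$. Fix surjections $\eta_\delta:\omega\to g(\delta)$; these are pairwise distinct. We use a standard ladder system group (see \cite{EM}). In the rational vector space with basis $\{x_s:s\in\lambda^{<\omega}\}\cup\{y_\delta:\delta\in S\}$, define $y_{\delta,n}$ by
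\begin{equation}\label{eq_Rel}
y_{\delta,0}=y_\delta,\qquad 2y_{\delta,n+1}=y_{\delta,n}+x_{\eta_\delta\restriction n}.
\end{equation}
Call $Y\subseteq\lambda$ \textbf{$g$-closed} if $g(\delta)\subseteq Y$ for all $\delta\in S\cap Y$. Every ordinal $\beta\le\lambda$ is $g$-closed. For $g$-closed $Y$, let $G_Y$ be the group generated by the $x_s$ with $s\in Y^{<\omega}$ and the $y_{\delta,n}$ with $\delta\in S\cap Y$. Put $G=G_\lambda$. The relations \eqref{eq_Rel} present $G_Y$, since the $x_s$ are independent and, modulo them, the relations present $\bigoplus_\delta\mathbb{Z}[1/2]y_\delta$. Call a $g$-closed $Y$ \textbf{full} if it contains every $\delta\in S$ with $g(\delta)\subseteq Y$.

\begin{lemma}\label{lem_Ladder}
Let $Y\subseteq Y'$ be $g$-closed.
\begin{enumerate}
\item If $Y'$ is countable, then $G_{Y'}$ is free. If moreover $Y$ is full, then $G_{Y'}/G_Y$ is free.
\item If $g(\delta)\subseteq Y$ for some $\delta\in (S\cap Y')\setminus Y$, then $G_Y$ is not good in $G_{Y'}$.
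\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the quotient. For the countably many $\delta\in(S\cap Y')\setminus Y$, choose $n_\delta$ so that the tails $\{\eta_\delta\restriction n:n\ge n_\delta\}$ are pairwise disjoint and disjoint from $Y^{<\omega}$. This is possible because the $\eta_\delta$ are distinct and $Y$ is full. The relations with $n\ge n_\delta$ eliminate the generators $x_{\eta_\delta\restriction n}$, and those with $n<n_\delta$ eliminate the generators $y_{\delta,n}$. The remaining new generators form a basis. The same argument, applied to all $\delta\in S\cap Y'$, shows that $G_{Y'}$ is free.

(2) The quotient contains a copy of $\mathbb{Z}[1/2]$, whereas countable subgroups of groups in $\FM$ are free.
\end{proof}

The next lemma completes the proof of Theorem \ref{thm_FRP}.

\begin{lemma}\label{lem_Group}
$G$ is $\aleph_2$-free but not potentially free.
\end{lemma}
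\begin{proof}
All models below contain $\lambda$, $S$, and the sequence of the $\eta_\delta$. For such a model $N$, the set $N\cap\lambda$ is $g$-closed and $G[N]=G_{N\cap\lambda}$.

Take a model $N$ such that $N\cap\lambda$ is an ordinal in $S$. By Lemma \ref{lem_Ladder}(2), $G[N]$ is not good in $G$. By Lemma \ref{lem_Char}, $G$ is not potentially free.

Given a subgroup of size at most $\aleph_1$, cover it by a continuous $\in$-chain $(N_\xi)_{\xi<\omega_1}$ of countable models. By Lemma \ref{lem_Ladder}(1), it suffices to show that $N_\xi\cap\lambda$ is full for club many $\xi$. Otherwise, for stationarily many $\xi$ there is a $\delta_\xi\in S\setminus N_\xi$ with $g(\delta_\xi)\subseteq N_\xi$. By Fodor's Lemma we may assume that the least ordinal of $N_\xi$ above $\delta_\xi$ is a fixed $\beta\le\lambda$. Then $\delta_\xi=\sup(N_\xi\cap\beta)<\beta$ for these $\xi$, so $\beta$ has uncountable cofinality. Hence the sets $N_\xi\cap\beta$ have strictly increasing suprema from the point where $\beta\in N_\xi$. They satisfy the conclusion of $\FRP(\lambda)$ for $S$ and $g$, a contradiction.
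\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm_Exact}]
Suppose $\FRP$ fails, and keep the notation above. If CH holds, then by Fact \ref{fact_Cox}\ref{item_LS} and Lemma \ref{lem_Group}, neither player has a winning strategy on $G$.

Suppose instead that $\FRP(\aleph_2)$ holds, so that $\lambda\ge\aleph_3$. By the minimality of $\lambda$ and Theorem \ref{thm_Compact}, each $G_\beta$ with $\beta<\lambda$ is potentially free. By Lemmas \ref{lem_Char} and \ref{lem_Ladder}(2), there is a club $D_\beta\subseteq\wp_{\omega_1}(\beta)$ of $g$-closed sets $Y$, each of which contains every $\delta\in S\cap\beta$ with $g(\delta)\subseteq Y$.

Split $S$ into disjoint stationary sets $S_\zeta$ for $\zeta<\omega_2$, and define $G^\zeta$ and $G^\zeta_Y$ using $S_\zeta$ in place of $S$. Lemmas \ref{lem_Ladder} and \ref{lem_Group} apply to these groups, so Player 2 has no winning strategy on any $G^\zeta$. Suppose Player 1 has a winning strategy on each of them. We play against all these strategies at once, while building a continuous increasing sequence $(\beta_i)_{i<\omega_1}$ in $\lambda$ with $\beta_0=0$. Game $\zeta$ is abandoned as soon as some $\beta_i$ falls in $S_\zeta$.

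In round $i$, Player 1 makes at most $\aleph_2$ moves in all. Choose a successor ordinal $\beta_{i+1}$ with $\beta_i<\beta_{i+1}<\lambda$ such that, in each remaining game $\zeta$, his move lies in $G^\zeta_{\beta_{i+1}}$. In that game Player 2 answers with $G^\zeta_{Y_i}$. Here $Y_i\subseteq\beta_{i+1}$ is countable, includes $Y_{<i}=\bigcup_{j<i}Y_j$, is large enough to cover his move, and satisfies
\[
Y_i\cap\beta_{j+1}\in D_{\beta_{j+1}}\quad\text{for all }j\le i.
\]

This answer is legal by Lemma \ref{lem_Ladder}(1), provided that $Y_{<i}$ is full with respect to $S_\zeta$. Let $\delta\in S_\zeta$ and $g(\delta)\subseteq Y_{<i}$. Then $\delta\le\beta_i$, and $\delta\ne\beta_i$ because the game has not been abandoned. So $\delta<\beta_{j+1}$ for some $j<i$. Since $Y_{<i}\cap\beta_{j+1}\in D_{\beta_{j+1}}$, we get $\delta\in Y_{<i}$.

At most $\aleph_1$ games are ever abandoned. Player 2 wins all the others, a contradiction.
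\end{proof}

\subsection{Proof of Theorem \ref{thm_ZFC}}

We build the game from representations of a quiver over $k=\mathbb{F}_2$. The following lemma then transfers it to a countable ring. A representation $V$ is \textbf{countable} if the direct sum of its vertex spaces $V(w)$ is countable.

\begin{lemma}\label{lem_Quiver}
Let $\Delta$ be a quiver with $\aleph_1$ vertices and countably many arrows out of each vertex. Let $R$ be the free $k$-algebra on countably infinitely many generators. There is an exact, fully faithful functor $\Phi$ from representations of $\Delta$ to $R$-modules that identifies the lattice of subrepresentations of $V$ with the lattice of submodules of $\Phi(V)$. Moreover, $V$ is countable if and only if $\Phi(V)$ is.
\end{lemma}
\begin{proof}
Name the generators $t_{mn}$, $d$, and $a_n$, for $m,n<\omega$. Choose distinct sets $r_w\subseteq\omega$ for the vertices $w$, and enumerate the arrows out of each vertex. Let $R_0$ be the subalgebra generated by $d$ and the $t_{mn}$. Let $L_w$ be $k^{(\omega)}$, with the $t_{mn}$ acting as matrix units and $d$ acting as the projection onto the coordinates in $r_w$. The $L_w$ are simple $R_0$-modules. Only scalars commute with all the matrix units, so the $L_w$ are pairwise nonisomorphic and have endomorphism ring $k$.

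Put $\Phi(V)=\bigoplus_wV(w)\otimes_kL_w$. On the summand indexed by $w$, let $a_n$ act as the $n$th arrow out of $w$ tensored with the identity of $k^{(\omega)}$, or as zero if there is no such arrow. By semisimplicity, the $R_0$-submodules of $\Phi(V)$ correspond to families of subspaces of the $V(w)$, and $R_0$-homomorphisms correspond to families of linear maps. Compatibility with the $a_n$ is exactly compatibility with the arrows.
\end{proof}

The free algebra $R$ is countable and hereditary, and for $R$-modules the properties of being countable, countably generated, and countably presented coincide. So it suffices to find an undetermined Filtration Game for representations, in which $\C$ consists of countable representations and Player 2 plays countable subrepresentations.

\medskip
\noindent\textbf{The collection $\C$.} Let $\Delta$ have a vertex $v$, and vertices $u_\xi,p_\xi,q_\xi$ for each $\xi<\omega_1$. Its arrows are
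\[
u_\eta\to u_\xi\ \ (\xi<\eta),\qquad \pi_\xi:p_\xi\to v,\qquad f_{\xi,n}:q_\xi\to p_\xi\ \ (n<\omega).
\]
Let $\C$ consist of the countable representations $U$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{item_Ci} $\pi_\eta$ is injective on $U(p_\eta)$ whenever $U(u_\eta)=0$;
\item\label{item_Cii} some $U(u_\xi)$ is nonzero, and for the least such $\xi$ there is an $e\in U(q_\xi)$ such that the vectors $f_{\xi,n}(e)$, $n<\omega$, span the kernel of $\pi_\xi$ on $U(p_\xi)$.
\end{enumerate}

\noindent\textbf{The representations.} For a set $z$, let $z^*$ be the set of nonempty finite sequences from $z$. For each nonempty countable $z\subseteq\omega_3$, fix an enumeration $(s^z_n)_{n<\omega}$ of $z^*$, with repetitions allowed, such that $s^z_0,s^z_2,s^z_4,\dots$ are the successive nonempty initial segments of a surjection $\omega\to z$.

Given a stationary $T\subseteq\omega_3\cap\cof(\omega)$, let $\mathcal{S}_T$ be the set of nonempty countable $z\subseteq\omega_3$ with $\sup z\notin T$. Define $M=M_T$ by
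\[
M(u_\xi)=k,\qquad M(v)=M(p_\xi)=k^{(\omega_3^*)},\qquad M(q_\xi)=k^{(\mathcal{S}_T)}.
\]
The arrow $f_{\xi,n}$ sends the basis vector $z$ to the basis vector $s^z_n$. All other arrows act as identity maps.

Let $\xi<\omega_1$, let $z\subseteq\omega_3$ be countable, and let $\mathcal{A}\subseteq\mathcal{S}_T$ be a countable family of subsets of $z$. Let $M[\xi,z,\mathcal{A}]$ be the subrepresentation that has $k^{(z^*)}$ at $v$, has $k$, $k^{(z^*)}$, $k^{(\mathcal{A})}$ at $u_\eta,p_\eta,q_\eta$ for $\eta<\xi$, and is zero elsewhere. Every countable subrepresentation lies in one of this form. The union along a countable increasing sequence of triples again has this form. Moreover:
\begin{equation}\label{eq_Legal}
\begin{gathered}
\text{if $\xi<\xi'$, $z\subseteq z'$, $\mathcal{A}\subseteq\mathcal{A}'$, and either $z=\emptyset$ or $z\in\mathcal{A}'$,}\\
\text{then } M[\xi',z',\mathcal{A}']/M[\xi,z,\mathcal{A}]\in\C.
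\end{gathered}
\end{equation}
Indeed, the quotient is nonzero at $u_\eta$ exactly when $\xi\le\eta<\xi'$. The map $\pi_\eta$ is bijective for $\eta<\xi$ and has zero domain for $\eta\ge\xi'$. The kernel of $\pi_\xi$ is $k^{(z^*)}$, so $e=z$ witnesses \ref{item_Cii}, or $e=0$ if $z$ is empty.

\medskip
\noindent\textbf{Player 2 has no winning strategy on any $M_T$.} Suppose $\tau$ is one. Take a countable $N\prec H_\theta$ containing $\tau$ and the data above, such that $z=N\cap\omega_3$ has supremum in $T$. Let $\xi=N\cap\omega_1$. In the first $\omega$ rounds Player 1 lists the vectors of $M$ that lie in $N$, one at a time. The answers of $\tau$ belong to $N$, so $Z_{<\omega}=M[\xi,z,N\cap\mathcal{S}_T]$. The kernel of $\pi_\xi$ in $M/Z_{<\omega}$ is $K=k^{(z^*)}\subseteq M(p_\xi)$. Player 1 now plays $K$.

Then $Q=Z_\omega/Z_{<\omega}$ contains $K$ and has a $\C$-filtration. Let $U\in\C$ be its first nonzero term. Some $U(u_\eta)$ is nonzero, and necessarily $\eta\ge\xi$. The arrows between the $u$-vertices give $U(u_\xi)=k=Q(u_\xi)$, so $\xi$ is the index in \ref{item_Cii} for $U$. All later factors of the filtration vanish at $u_\xi$. By \ref{item_Ci}, $\pi_\xi$ is injective on each of them, and hence on $Q/U$. So $K\subseteq U(p_\xi)$. By \ref{item_Cii} there are distinct $z_1,\dots,z_m\in\mathcal{S}_T$ such that the vectors
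\[
s^{z_1}_n+\dots+s^{z_m}_n\qquad(n<\omega)
\]
span $k^{(z^*)}$.

For large even $n$ the $m$ summands are distinct, so each of them belongs to $z^*$. It follows that $z_j\subseteq z$ for all $j$. Since $z\notin\mathcal{S}_T$, we can choose $\alpha_j\in z\setminus z_j$. The sequence $(\alpha_1,\dots,\alpha_m)$ belongs to $z^*$ but occurs in none of the displayed vectors. This is a contradiction.

\medskip
\noindent\textbf{Player 1 has no winning strategy on some $M_T$.} Take disjoint stationary sets $T_\zeta\subseteq\omega_3\cap\cof(\omega)$ for $\zeta<\omega_2$, and suppose he has a winning strategy on each $M_{T_\zeta}$. As before, we play all the games at once and build a continuous increasing sequence $(\beta_i)_{i<\omega_1}$ in $\omega_3$ with $\beta_0=0$. Game $\zeta$ is abandoned when some $\beta_i$ falls in $T_\zeta$.

We maintain that in each remaining game $Z_{<i}=M_{T_\zeta}[\xi,z,\mathcal{A}]$ with $\sup z=\beta_i$, starting from the triple $(0,\emptyset,\emptyset)$. For $i>0$ we then have $z\in\mathcal{S}_{T_\zeta}$. Player 1's moves in round $i$ involve at most $\aleph_2$ ordinals altogether. Choose a successor ordinal $\beta_{i+1}<\omega_3$ above these and above $\beta_i$. Player 2 answers with some $M_{T_\zeta}[\xi',z',\mathcal{A}']$ that covers his move, satisfies the hypotheses of \eqref{eq_Legal}, and has $\max z'=\beta_{i+1}$. This answer is legal.

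At most $\aleph_1$ games are abandoned, and Player 2 wins the others, a contradiction. Hence for some $\zeta$ the game on $M_{T_\zeta}$ is not determined. By Lemma \ref{lem_Quiver}, this proves Theorem \ref{thm_ZFC}. \qed

\section{Concluding remarks}\label{sec_Conclusion}

The equivalences in Theorem \ref{thm_FRP} are theorems of ZFC. The converse in Theorem \ref{thm_Exact} leaves one case open, namely the simultaneous failure of CH and $\FRP(\aleph_2)$.

\begin{question}
Does determinacy of the Free Filtration Game on all abelian groups imply $\FRP(\aleph_2)$?
\end{question}

For arbitrary rings we reflected two stationary sets, one to make $W$ good and the other to make it nonprojective. Property \eqref{eq_P} makes the first unnecessary. We do not know whether it can be avoided in general.

\begin{question}
Is $\FRP$, or even $\RPi$, consistent with an undetermined Projective Filtration Game over some ring?
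\end{question}

\begin{thebibliography}{99}

\bibitem{CY} F. Calderoni and E. Yanowitz, \emph{Compactness for almost projective modules}, arXiv:2609.35682.

\bibitem{Cox} S. Cox, \emph{Filtration games and potentially projective modules}, arXiv:2010.00184.

\bibitem{EM} P. C. Eklof and A. H. Mekler, \emph{Almost free modules: set-theoretic methods}, revised ed., North-Holland, 2002.

\bibitem{FJ} Q. Feng and T. Jech, \emph{Projective stationary sets and a strong reflection principle}, J. London Math. Soc. (2) \textbf{58} (1998), 271--283.

\bibitem{Fleissner} W. G. Fleissner, \emph{Left separated spaces with point-countable bases}, Trans. Amer. Math. Soc. \textbf{294} (1986), 665--677.

\bibitem{FJSSU} S. Fuchino, I. Juh\'asz, L. Soukup, Z. Szentmikl\'ossy, and T. Usuba, \emph{Fodor-type Reflection Principle and reflection of metrizability and meta-Lindel\"ofness}, Topology Appl. \textbf{157} (2010), 1415--1429.

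\bibitem{FR} S. Fuchino and A. Rinot, \emph{Openly generated Boolean algebras and the Fodor-type reflection principle}, Fund. Math. \textbf{212} (2011), 261--283.

\bibitem{FSSU} S. Fuchino, H. Sakai, L. Soukup, and T. Usuba, \emph{More about the Fodor-type Reflection Principle}, preprint.

\bibitem{FU} S. Fuchino and T. Usuba, \emph{A reflection principle formulated in terms of games}, RIMS K\^oky\^uroku \textbf{1895} (2014), 37--47.

\bibitem{HT} D. Herbera and J. Trlifaj, \emph{Almost free modules and Mittag-Leffler conditions}, Adv. Math. \textbf{229} (2012), 3436--3467.

\bibitem{Hill} P. Hill, \emph{New criteria for freeness in abelian groups. II}, Trans. Amer. Math. Soc. \textbf{196} (1974), 191--201.

\bibitem{Jech} T. Jech, \emph{Set theory}, third millennium ed., Springer, 2003.

\bibitem{Jensen} C. U. Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. \textbf{18} (1966), 97--105.

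\bibitem{Lam} T. Y. Lam, \emph{Lectures on modules and rings}, Springer, 1999.

\bibitem{MSV} A. Mekler, S. Shelah, and J. V\"a\"an\"anen, \emph{The Ehrenfeucht-Fra\"iss\'e-game of length $\omega_1$}, Trans. Amer. Math. Soc. \textbf{339} (1993), 567--580.

\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Roth} P. Rothmaler, \emph{Mittag-Leffler modules and definable subcategories}, Contemp. Math. \textbf{730} (2019); arXiv:2008.01320.

\end{thebibliography}

\end{document}
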